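\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\times}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[K-contact $5$-manifolds with prescribed homology]{K-contact structures on simply connected $5$-manifolds with prescribed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed simply connected $5$-manifold $M$, let $t(M)$ be the largest number of different powers of one prime that occur as orders of cyclic summands of $H_2(M,\ZZ)$. By Koll\'ar's work on circle actions, $M$ can only be K-contact if $b_2(M)\geq t(M)-1$. We prove that this condition is sufficient up to an additive constant: if $M$ is contact and $b_2(M)\geq t(M)+8$, then $M$ is K-contact. We also prove that some loss is unavoidable, by exhibiting a manifold that satisfies the conditions of Geiges and Koll\'ar and has no K-contact structure.
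\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a class of manifolds is classified by a few invariants, one hopes to read from those invariants which of its members carry a given geometric structure. For simply connected $5$-manifolds this has been done for contact structures and for circle actions without fixed points. K-contact structures, the odd dimensional counterparts of symplectic structures, require both at once, and their existence is much less understood.

Let us recall the terms. A contact form $\eta$ is \emph{K-contact} if $\ker\eta$ has a complex structure $J$, compatible with $d\eta$, which is invariant under the Reeb flow. Equivalently, the Reeb field is Killing for the metric $g=d\eta(\cdot,J\cdot)+\eta\otimes\eta$. The structure is \emph{Sasakian} if the metric cone of $g$ is K\"ahler. We call a manifold contact, K-contact or Sasakian when it admits a structure of that kind. The standard reference is \cite{BG}.

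A \emph{Smale-Barden manifold} is a closed simply connected $5$-manifold $M$. Write
\begin{equation}\label{eqn:H2}
 H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{p,i}(\ZZ/p^i)^{c(p^i)},
\end{equation}
where $p$ runs over the primes and $k=b_2(M)$. Put $i(M)=0$ if $M$ is spin. Otherwise let $2^{i(M)}$, possibly infinite, be the least order of a class on which $w_2(M)$ is non-zero. The group (\ref{eqn:H2}) and the number $i(M)$ determine $M$ up to diffeomorphism, and if $i(M)\in\{0,\infty\}$ then all the $c(p^i)$ are even \cite{Ba,Sm}. We set
$$
 t_p(M)=\#\{i \mid c(p^i)>0\},\qquad t(M)=\max_p t_p(M).
$$

\begin{theorem}[Geiges \cite{Ge}, Koll\'ar \cite{Ko}]\label{thm:GK}
A Smale-Barden manifold $M$ is contact if and only if $i(M)\in\{0,\infty\}$. Such a manifold has a circle action without fixed points if and only if $t(M)\leq k+1$ and, when $i(M)=\infty$, also $t_2(M)\leq k$.
\end{theorem}

These requirements together are known as \emph{condition G-K}. Every K-contact Smale-Barden manifold satisfies them, because its Reeb flow can be made periodic \cite{Ru}. This leads to the basic existence problem of the subject, see \cite[Section 10.2]{BG} and \cite{MT}.

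\begin{question}\label{q:main}
Which Smale-Barden manifolds are K-contact? Is condition G-K sufficient?
\end{question}

Koll\'ar \cite{Ko} showed that G-K does not suffice for a Sasakian structure. His proof uses the orbifold Bogomolov-Miyaoka-Yau inequality, which is not available for symplectic orbifolds. In the positive direction, Mu\~noz and Tralle \cite{MT} construct Sasakian structures when $t(M)\leq 1$ and $k\geq1$. For $t(M)\geq 2$ one needs a $4$-orbifold with $b_2=k+1$ that contains, for each prime $p$, a family of $t_p(M)$ disjoint surfaces of prescribed genera. Surfaces can be separated by blowing up, but then $k$ grows with the genera and with the number of primes. The examples with $t(M)=k+1$ in \cite{MRT,CMRV,Mu2,MR} avoid this growth. They were designed to distinguish K-contact from Sasakian manifolds, and their torsion groups are very special.

Our main result allows an arbitrary torsion group.

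\begin{theorem}\label{thm:main}
Let $M$ be a contact Smale-Barden manifold. If $b_2(M)\geq t(M)+8$, then $M$ is K-contact.
\end{theorem}

\begin{corollary}
If $M$ satisfies G-K, then $M\,\#\,9\,(S^2\x S^3)$ is K-contact.
\end{corollary}

The connected summands cannot be left out altogether.

\begin{theorem}\label{thm:non}
Let $p_1,\ldots,p_{20}$ be distinct primes. The spin Smale-Barden manifold with
$$
 H_2(M,\ZZ)=\bigoplus_{g=1}^{20}(\ZZ/p_g)^{2g}
$$
satisfies G-K and is not K-contact.
\end{theorem}

So the second part of Question \ref{q:main} has a negative answer, and the first part is answered up to a universal additive constant. We do not obtain an exact classification: for a given torsion group, our results do not in general decide the nine values $t-1\leq b_2\leq t+7$.

Both proofs take place on the quotient by the Reeb flow. Let $\cX$ be a closed oriented $4$-orbifold with cyclic local groups. Its underlying space $X$ has finitely many \emph{singular points}, which are cones on lens spaces. It also contains \emph{isotropy surfaces} $D_\alpha$, with multiplicities $m_\alpha>1$. Orbifold line bundles are classified by $H^2_{\orb}(\cX,\ZZ)$. We call a class $\lambda$ in this group \emph{faithful} if each local group acts faithfully on the fibre of its line bundle. The unit circle bundle $M_\lambda$ is then a smooth $5$-manifold, a Seifert bundle over $\cX$.

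\begin{theorem}\label{thm:seifert}
Let $\lambda$ be a faithful class on $\cX$.
\begin{enumerate}
\item If the real class of $\lambda$ contains an orbifold symplectic form, then $M_\lambda$ is K-contact. Every closed K-contact $5$-manifold is diffeomorphic to one obtained in this way \emph{(\cite[Section 7.1]{BG}, \cite{Ru,MRT})}.
\item If $H_1(M_\lambda,\ZZ)=0$, then
$$
 H_2(M_\lambda,\ZZ)=\ZZ^{b_2(X)-1}\oplus\bigoplus_\alpha(\ZZ/m_\alpha)^{2g(D_\alpha)}
$$
\emph{(\cite{Ko,Mu1})}.
\end{enumerate}
\end{theorem}

Our starting point is the method of Ca\~nas, Mu\~noz, Rojo and Viruel \cite{CMRV}. They build disjoint symplectic surfaces, in a pattern impossible for complex curves, out of small sections of normal bundles that need to be holomorphic only near the points that matter. They take these as isotropy surfaces, and kill the fundamental group by sliding loops onto vanishing cycles. We use this method to produce one configuration from which all genera can be obtained, for all primes simultaneously.

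The plan is as follows. In a blown-up elliptic surface we find disjoint genus $2$ surfaces $G_j$ of square $2$, at least $t(M)$ of them, and a further genus $2$ surface $T$ of square $0$. There are as many disjoint copies of $T$ as we like. The disjoint union of a copy of $G_j$ and $g-2$ copies of $T$ can be cut and reglued to form a \emph{connected} symplectic surface of genus $g$. So the single class $[T]$ adjusts all the genera independently, at no cost in $b_2$. Almost all the remaining homology is carried by spheres, which we contract. The regluing is a variant of the braiding of \cite{FS,ADK}. The idea of contracting spheres in an elliptic fibration, so that disjoint surfaces of positive square fill up the homology, is due to Mu\~noz \cite{Mu2}.

\begin{theorem}\label{thm:orbifold}
Let $M$ be as in Theorem \ref{thm:main}. There is a closed symplectic $4$-orbifold $\cX$ with cyclic local groups such that $b_2(X)=b_2(M)+1$ and $\bigoplus_\alpha(\ZZ/m_\alpha)^{2g(D_\alpha)}$ is isomorphic to the torsion of $H_2(M,\ZZ)$.
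\end{theorem}

\begin{theorem}\label{thm:pi1}
The orbifold constructed for Theorem \ref{thm:orbifold} has $\pi_1^{\orb}(\cX)=1$.
\end{theorem}

\begin{theorem}\label{thm:w2}
This orbifold has faithful classes $\lambda,\lambda'$, both containing symplectic forms, such that $M_\lambda$ and $M_{\lambda'}$ are simply connected, $M_\lambda$ is spin and $M_{\lambda'}$ is not.
\end{theorem}

Theorem \ref{thm:main} follows at once. By Theorem \ref{thm:seifert}, $M_\lambda$ and $M_{\lambda'}$ are K-contact and have the same homology as $M$. Being contact, they have $i(M_\lambda)=0$ and $i(M_{\lambda'})=\infty$. Hence one of them is diffeomorphic to $M$.

Section \ref{sec:operations} collects the local constructions. Theorems \ref{thm:orbifold}, \ref{thm:pi1}, \ref{thm:non} and \ref{thm:w2} are proved in Sections \ref{sec:configuration}, \ref{sec:pi1}, \ref{sec:non} and \ref{sec:w2}, in that order.

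\section{Operations on symplectic surfaces}\label{sec:operations}

Throughout this section $(Z,\omega)$ is a symplectic $4$-manifold. Two symplectic surfaces meet \emph{$\omega$-orthogonally} at a point if they are the two coordinate planes of a Darboux chart centred there. A transverse positive intersection can be made $\omega$-orthogonal by a $C^0$-small perturbation supported near the point \cite[Lemma 6]{MRT}.

\subsection{Spheres of square $-2$}

The next lemma uses the gluing of meromorphic sections of \cite[Section 3]{CMRV}.

\begin{lemma}\label{lem:genus2}
Let $E$ be a symplectic sphere with $E^2=-2$. Let $A_1,A_2$, $Q_1,\ldots,Q_l$ be symplectic surfaces, each meeting $E$ once and $\omega$-orthogonally, at distinct points. Suppose that $A_1,A_2$ are disjoint tori of square $0$. Then there are an arbitrarily small neighbourhood $V$ of $E$ and a symplectic surface $G$ of genus $2$, with $G^2=2$, such that:
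\begin{itemize}
\item $G$ is disjoint from $E$, and equals $A_1\cup A_2$ outside $V$;
\item inside $V$, it meets each $Q_i$ once, transversely and positively.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $V$ smoothly with a disc bundle in $\cO(-2)\to\CC P^1$, preserving orientations, so that the given surfaces become fibres. We can take all the fibres symplectically orthogonal to $E$. The complex structure of $\cO(-2)$ is then tamed by $\omega$ along $E$, hence on $V$ after shrinking it.

Let $s$ be a meromorphic section with simple poles at the two points $A_i\cap E$ and no others. It has no zeros, since the degree is $-2$. The graph of $\e s$ in $V$ is holomorphic, hence symplectic. Near a pole it reads $z=\e/y$, for a suitable base coordinate $z$ and fibre coordinate $y$. Replace it there by $z=\e\rho(|y|)/y$, where $\rho$ is a fixed cut-off function, equal to $1$ near $0$ and vanishing near $\partial V$. Where $\rho\neq 1$, the new surface is $C^1$-close to the fibre for small $\e$, so it is symplectic. It continues as $A_1\cup A_2$ outside $V$. The resulting surface $G$ is the connected sum of two tori. Its class is $[E]+[A_1]+[A_2]$, which has square $2$.
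\end{proof}

We shall also contract spheres, in the standard way \cite{Sy,Mu1}. Take a linear chain of $l\geq1$ symplectic spheres of square $-2$, with at most one additional symplectic disc attached at each end, all intersections being $\omega$-orthogonal. A neighbourhood of the chain is toric, modelled on the minimal resolution of $\CC^2/\ZZ_{l+1}$, with $\ZZ_{l+1}\subset SU(2)$. The discs correspond to the two outer edges of the moment polygon. Prolonging these edges until they meet replaces the chain by a singular point $\CC^2/\ZZ_{l+1}$, and turns the discs into the images of the coordinate axes. Nothing changes outside an arbitrarily small neighbourhood of the chain.

\subsection{Copies of a surface}

\begin{definition}
A \emph{box} is a subset $\bB=U\x I\x S^1\subset Z$, with $U\subset\CC$ a disc and $I$ a closed interval, on which $\omega=\omega_U+d\theta\wedge d\phi$. Here $\omega_U$ is an area form on $U$, $\theta\in I$ and $\phi\in S^1$. A \emph{strand} is an annulus $\{u\}\x I\x S^1$, with $u$ interior to $U$. A closed symplectic surface $S$ is \emph{vertical} if $S\cap\bB$ is a non-empty finite union of strands and $S-\bB$ is connected.
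\end{definition}

\begin{lemma}\label{lem:copies}
Let $S$ be vertical, with $S^2=d\geq 0$. For every $r$ there are vertical surfaces $S_0,\ldots,S_r$, arbitrarily $C^1$-close to $S$, any two of which meet in exactly $d$ points, transversely and positively. There are no triple points, and no intersections in $\bB$.
\end{lemma}

\begin{proof}
Choose a tubular neighbourhood whose fibres over the strands are discs in $U$. As $S-\bB$ is connected, the normal bundle has a section $\nu$ which is a non-zero constant over each strand and has exactly $d$ zeros. We can take $\nu(z)=z$ near each zero, in a local complex coordinate and trivialization. Let $\chi$ be a section supported in these charts and equal to $1$ near the zeros. Define $S_i$ as the graph of
\begin{equation}\label{eqn:copies}
 \e\,(a_i\nu+b_i\chi),
\end{equation}
where the $a_i\in\CC$ are distinct, and the $b_i\in\CC$ are small and generic. Two graphs meet only near the zeros of $\nu$, where the $S_i$ are complex affine lines in general position. They are symplectic when $\e$ is small.
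\end{proof}

We call the $S_i$ \emph{copies} of $S$. If other symplectic surfaces cross $S$ transversely and positively outside $\bB$, we always choose the tubular neighbourhood so that they are fibres, and we keep the support of $\chi$ away from them.

\subsection{Braiding}

\begin{lemma}\label{lem:braid}
Consider finitely many vertical surfaces, with no intersections in $\bB$, divided into groups. Suppose that the members of each group are pairwise disjoint. Then the surfaces can be modified inside $\bB$, without creating intersections, so that each group $\{S_1,\ldots,S_r\}$ becomes a single connected symplectic surface, of genus
$$
 1+\sum_{i=1}^r\big(g(S_i)-1\big).
$$
\end{lemma}

\begin{proof}
Select one strand in each surface. Take a permutation of all the strands which permutes cyclically the selected strands of each group, and fixes the rest. Realize it by a braid in $U$, that is, by paths $u_a(\theta)$, $\theta\in I$, which are constant near $\partial I$ and pairwise distinct at each time. Replace the strands by the disjoint annuli $\{(u_a(\theta),\theta,\phi)\}$. On each of them $\omega$ restricts to $d\theta\wedge d\phi$, so they are symplectic.

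Each $S_i$ stays connected when its selected strand is removed, and the pieces of a group are joined in a cycle. So the new surface is connected. Its Euler characteristic is $\sum\chi(S_i)$.
\end{proof}

\section{A configuration of symplectic surfaces in an elliptic surface}\label{sec:configuration}

Fix $M$ as in Theorem \ref{thm:main}, and put $k=b_2(M)$. Let $n\geq2$ be the least integer with $2n-3\geq t(M)$. Then $2n\leq t(M)+4$, so
\begin{equation}\label{eqn:n}
 k+1\geq 2n+5 .
\end{equation}
We shall index our surfaces by the set $J=\{3,\ldots,2n-1\}$, which has $2n-3$ elements.

\subsection{The elliptic surface}

Give $\RR^2/\ZZ^2$ coordinates $(\theta,\phi)$, and put $\la a,b\ra=a_1b_2-a_2b_1$. The positive Dehn twist along a primitive vector $c$ is $\tau_c(v)=v+\la c,v\ra c$. Take $w=(0,1)$ and $c_j=(1,2j)$. A direct computation gives
\begin{equation}\label{eqn:pair}
 \tau_{c_j}\tau_{c_{j-1}}=-\tau_w^{-4},
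\end{equation}
and therefore
\begin{equation}\label{eqn:word}
 \tau_w^{8n}\,(\tau_{c_{2n}}\tau_{c_{2n-1}})\cdots(\tau_{c_2}\tau_{c_1})(\tau_{c_1}\tau_{c_0})=1.
\end{equation}

Choose real numbers $x_1<\cdots<x_{4n}<y_1<\cdots<y_{8n}$. The relation (\ref{eqn:word}) defines a genus $1$ Lefschetz fibration $\pi:Z\to\CC\cup\{\infty\}$ with these critical values. We trivialize it over the upper half-plane. Seen from there, the vanishing cycles are $c_{j-1}$ at $x_{2j-1}$, $c_j$ at $x_{2j}$, and $w$ at every $y_i$. We call $\{x_{2j-1},x_{2j}\}$ the \emph{$j$-th pair} and $(x_{2j},x_{2j+1})$ the \emph{$j$-th gap}. The $0$-th gap is $(-\infty,x_1)$. The fibration has a zero section and $c_0,w$ generate $\ZZ^2$, so
$$
 \pi_1(Z)=1,\qquad b_2(Z)=12n-2 .
$$

We need a specific symplectic form. Away from small discs around the critical values, $Z$ is a flat bundle with linear monodromy, and it carries the closed form $d\theta\wedge d\phi$. Over the disc of a critical value with vanishing cycle $c$, we use the standard model of \cite[Section 1]{Se}. Its vanishing cycle along every radius is the circle
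$$
 V_c=\{v \mid \la c,v\ra=1/2 \bmod \ZZ\},
$$
and its monodromy is $v\mapsto v+f(s)c$. Here $s=\la c,v\ra\in[0,1]$, the function $f$ vanishes near $0$, and $f(1-s)=1-f(s)$. Since $f(s)-s$ has mean zero, this map differs from $\tau_c$ by the flow of a Hamiltonian depending only on $s$. That flow preserves $V_c$. Inserting it over a collar, we extend $d\theta\wedge d\phi$ to a closed form $\omega_0$ on $Z$. For a large area form $\omega_B$ on the base, $\omega=\omega_0+\pi^*\omega_B$ is symplectic, and so is the zero section. The zero section misses all the radial thimbles.

Two consecutive critical values with the same vanishing cycle give a Lagrangian sphere of square $-2$, the union of their thimbles. We shall use the following ones:
\begin{itemize}
\item the pairwise disjoint spheres $E_j$ over the $j$-th gaps, for $2\leq j\leq 2n-1$;
\item the spheres $L_i$ over $[y_i,y_{i+1}]$, for $1\leq i\leq 8n-1$, which form a linear chain.
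\end{itemize}

\subsection{The tori and the section}

Fix a disc $U$ in the upper half-plane, inside the flat region, and the box
$$
 \bB=U\x[\tfrac18,\tfrac38]\x S^1 .
$$
For $2\leq j\leq 2n-1$, take a simple loop $\ell_j$ that passes through $U$ and crosses the real axis exactly twice, transversely. One crossing is in the $j$-th gap. The other is in the $0$-th gap if $j$ is even, and in the first gap if $j$ is odd. We keep $U$ and the loops to the left of $y_1$. Each $\ell_j$ encloses an even number of pairs. By (\ref{eqn:pair}), its monodromy is a power of $\tau_w$, which preserves both $\theta$ and $w$.

Parametrize $\ell_j$ by $\gamma:[0,1]\to\CC$, where $\gamma$ is constantly equal to a point of $U$ outside $(\frac12,\frac34)$ and is an immersion on that interval. Transport the fibre coordinates along $\gamma$ and set
$$
 R_j=\{(\gamma(\theta),\theta,\phi) \mid \theta\in[0,1],\ \phi\in S^1\}.
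$$
This is an embedded torus on which $\omega=d\theta\wedge d\phi$. It is vertical, with one strand. Over the $j$-th gap, $E_j$ has the equation $\phi-2j\theta=\frac12$. So $R_j$ meets $E_j$ transversely at one point, and it meets none of the other spheres listed above. Orient $E_j$ so that this intersection is positive.

Perturbing $\gamma$, we get four such tori $R_j,R_j',A_j,A_j'$ for each $j$. They are unions of circles parallel to $w$. Over a neighbourhood of the loops, those circles are the points of a $3$-manifold, in which each torus is a curve. By general position, all the tori, for all $j$, can be taken pairwise disjoint. In particular they have square $0$.

Next we twist the zero section. For $j\in J$, let $f_j$ be a function on a thin annulus around $\ell_j$ which increases from $0$ to $1$ across it. Then $\pm f_jw$ is a section over the annulus, and it extends by zero. Put
$$
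 \sigma=\sum_{j\in J}\pm f_jw .
$$
Over the flat region this sphere lies in $\{\theta=0\}$. Hence it is symplectic, it misses $\bB$, and it meets each of the tori once, transversely and positively. It meets $E_j$, for $j\in J$, only where $f_j=\frac12$, and we choose the signs so that these transverse intersections are positive. It misses $E_2$ and the $L_i$.

\subsection{The genus $2$ surfaces}

We now make $E_2,\ldots,E_{2n-1}$ and $L_1,\ldots,L_{8n-2}$ symplectic, as in \cite[Lemma 1.6]{Go}. Orient the $L_i$ so that consecutive ones meet positively. The intersection matrix of all these spheres is non-degenerate. So there is a closed $2$-form $\beta$, supported in a small neighbourhood of them, with integral $1$ on each. After adding an exact form, $\beta$ restricts to an area form on each sphere. Replace $\omega$ by $\omega+\e\beta$. For small $\e$ the tori and $\sigma$ remain symplectic, and $\bB$ is untouched. Make all the intersections with these spheres $\omega$-orthogonal.

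Lemma \ref{lem:genus2}, applied to $E_j,A_j,A_j'$, gives pairwise disjoint vertical surfaces $G_j$ of genus $2$ and square $2$, for $2\leq j\leq 2n-1$. They miss all the spheres $E_2,\ldots,E_{2n-1}$ and $L_i$. The surface $G_j$ meets each of $R_j,R_j'$ once, and misses $R_l,R_l'$ for $l\neq j$. These intersections, and those with $\sigma$, are transverse and positive.

Blow up two general points of $G_2-\bB$. Let $e_1,e_2$ be the exceptional spheres and $T$ the proper transform of $G_2$. Then $T$ is vertical, of genus $2$ and square $0$. It is disjoint from $G_j,R_j,R_j'$ for every $j\in J$. Using (\ref{eqn:n}), blow up $k+1-(2n+5)$ more points, away from all the surfaces. The resulting manifold $\tilde Z$ is simply connected, and
\begin{equation}\label{eqn:b2}
 b_2(\tilde Z)=12n+k+1-(2n+5)=(k+1)+(2n-3)+(8n-2).
\end{equation}

\subsection{Surfaces of prescribed genus}

For each prime $p$, let $J_p$ consist of the first $t_p(M)$ elements of $J$. Write the $p$-torsion of $H_2(M,\ZZ)$ as
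$$
 \bigoplus_{j\in J_p}(\ZZ/q_{p,j})^{2g_{p,j}},
$$
where the $q_{p,j}$ are powers of $p$ and $g_{p,j}\geq1$. Take enough copies of $T$ and of the $G_j$, $j\in J$, by Lemma \ref{lem:copies}. We form the following groups of surfaces, never using a copy twice, and assign a multiplicity to each.
\begin{enumerate}
\item For $p$ odd and $j\in J_p$ with $g_{p,j}\geq2$: one copy of $G_j$ and $g_{p,j}-2$ copies of $T$. The multiplicity is $q_{p,j}$.
\item For $j\in J$: the torus $R_j$ alone. The multiplicity is the product of the $q_{p,j}$ over the odd primes with $j\in J_p$ and $g_{p,j}=1$. If there is no such prime, we omit $R_j$.
\item For $j\in J_2$: the torus $R_j'$ and $g_{2,j}-1$ copies of $T$. The multiplicity is $q_{2,j}$. To the last of these groups we add all the tori $R_l'$ with $l\in J-J_2$.
\end{enumerate}
For later use we keep one more copy $G_j^0$ of each $G_j$, $j\in J$, as a group by itself and with no multiplicity.

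Now apply Lemma \ref{lem:braid}. The groups (1), (2), (3) become connected symplectic surfaces $D_\alpha$, of genus $g_{p,j}$, $1$, $g_{2,j}$ respectively, with multiplicities $m_\alpha$. If $J_2=\emptyset$, we add the sphere $\sigma$ to this list, with multiplicity $2$. By construction:
\begin{itemize}
\item[(a)] The group $\bigoplus_\alpha(\ZZ/m_\alpha)^{2g(D_\alpha)}$ is the torsion of $H_2(M,\ZZ)$.
\item[(b)] The $D_\alpha$ meet transversely and positively, with no triple points. Two of them meet only if one is $\sigma$, or if both use the same index $j$. In either case their multiplicities are coprime.
\item[(c)] For $j\in J$, the sphere $E_j$ meets exactly one $D_\alpha$ whose multiplicity is a power of $2$, and at most one other, of odd multiplicity. It meets each of them once.
\item[(d)] The $L_i$ are disjoint from all the $D_\alpha$, and $e_1\cdot D_\alpha=e_2\cdot D_\alpha$ for all $\alpha$.
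\end{itemize}

\subsection{The orbifold}

Make the intersections of the $D_\alpha$ $\omega$-orthogonal. Contract each $E_j$, $j\in J$, to a point $P_j$, and contract the chain $L_1\cup\cdots\cup L_{8n-2}$ to a point $P_\infty$. We get a symplectic space $X$ with singularities $\CC^2/\ZZ_2$ and $\CC^2/\ZZ_{8n-1}$. By (\ref{eqn:b2}), $b_2(X)=k+1$.

Declare $D_\alpha$ to have multiplicity $m_\alpha$. This defines a symplectic orbifold $\cX$, by \cite[Proposition 7]{MRT} and its extension to singular points in \cite{Mu1}. Let us check that the local groups are cyclic. At a crossing of two surfaces this follows from (b). By (c), the two axes at $P_j$ have multiplicities $m$ and $m'$, with $m\geq1$ odd and $m'\geq 2$ a power of $2$. The local group is then
\begin{equation}\label{eqn:local}
 \Gamma_j=\{(a,b)\in S^1\x S^1 \mid a^m=b^{m'}=\pm1\}\cong\ZZ/m\x\ZZ/2m',
\end{equation}
which is cyclic. Together with (a), this proves Theorem \ref{thm:orbifold}.

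\section{Fundamental group of the orbifold}\label{sec:pi1}

Let $Y$ be the complement in $\tilde Z$ of the $D_\alpha$ and of the contracted spheres. The group $\Pi=\pi_1^{\orb}(\cX)$ is the quotient of $\pi_1(Y)$ by the $m_\alpha$-th powers of the meridians of the $D_\alpha$ \cite{HD}. As $\pi_1(\tilde Z)=1$, it is enough to prove that all the meridians, of the $D_\alpha$ and of the contracted spheres, are trivial in $\Pi$. Following \cite[Section 4]{CMRV}, we begin by contracting some loops along a thimble.

\begin{lemma}\label{lem:w}
Every circle $\{u\}\x\{\frac18\}\x S^1$ contained in $Y$, with $u\in U$, is contractible in $Y$.
\end{lemma}

\begin{proof}
Over the upper half-plane, away from the real axis, the $D_\alpha$ meet the level $\theta=\frac18$ in finitely many circles of this form. So we can move $u$ to a point above $y_{8n}$. The only $D_\alpha$ that can meet the fibre there is $\sigma$, at $\theta=0$. Increase $\theta$ to $\frac12$. The circle becomes $V_w$, which bounds the thimble of $y_{8n}$. This thimble lies in $Y$, because $L_{8n-1}$ has not been contracted.
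\end{proof}

Fix $j\in J$. Let $S_0=G_j^0$, and let $S_1,\ldots,S_r$ be the other copies of $G_j$. Choose a disc $\Delta\subset G_j-\bB$ which contains the support of the section $\chi$ in (\ref{eqn:copies}), and also the points where $G_j$ meets $R_j$, $R_j'$ and $\sigma$. Over $\Delta$, the tubular neighbourhood of $G_j$ is a product $\Delta\x\Delta'$. The $D_\alpha$ meet it in the graphs $S_1,\ldots,S_r$ and in some fibres $F_1,\ldots,F_l$. Put $W=Y\cap(\Delta\x\Delta')$.

\begin{lemma}\label{lem:local}
The group $\pi_1(W)$ is generated by meridians $\xi_i$ of the $S_i$ and meridians $\zeta_a$ of the $F_a$. The $\xi_i$ are central, and the lift of $\partial\Delta$ to $S_0$ is conjugate to
$$
 \zeta_1\cdots\zeta_l\,\xi_1^2\cdots\xi_r^2 .
$$
\end{lemma}

\begin{proof}
Away from the $F_a$ and from the fibres through double points, $W\to\Delta$ is a fibration whose fibre is a disc with $r$ punctures. It has a constant section, close to $\partial\Delta'$, which extends over the fibres through double points. So $\pi_1(W)$ is generated by meridians $\xi_i$ in one fibre, and by loops $\zeta_a$ in this section. We choose the latter so that their product is the loop over $\partial\Delta$.

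The monodromy around $F_a$ is trivial, so $\zeta_a$ commutes with the $\xi_i$. Near a zero of $\nu$, the $S_i$ form a generic arrangement of affine lines. Its complement has abelian fundamental group \cite{Ha}, so the $\xi_i$ commute with each other.

The lift of $\partial\Delta$ to $S_0$ differs from $\zeta_1\cdots\zeta_l$ by a product of the $\xi_i$. The exponent of $\xi_i$ is the winding number of $S_0$ around $S_i$ over $\partial\Delta$, and this is $S_0\cdot S_i=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Suppose first that $\sigma$ is one of the $D_\alpha$. The fibre used in Lemma \ref{lem:w} meets $\sigma$ once, and otherwise lies in $Y$. So the meridian of $\sigma$ is the commutator of two loops in this fibre. One of them is parallel to $w$ and is contractible. Hence the meridian is trivial.

Now fix $j\in J$. The part of $G_j^0$ that does not lie over $\Delta$ is contained in $Y$. It has genus $2$ and one boundary component. Cutting it along the two circles $\theta=\frac18$ of its strands leaves a planar surface. So its boundary lies in the normal closure of those two circles, and is contractible in $Y$ by Lemma \ref{lem:w}. Lemma \ref{lem:local} then gives a relation
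$$
 \zeta\,\zeta'\,\xi_1^2\cdots\xi_r^2=1
$$
in $\Pi$. Here $\zeta,\zeta'$ are the meridians of $R_j,R_j'$, in some order, with the convention that an unused torus has meridian $1$. Since the $\xi_i$ commute with all these elements, the relation shows that $\zeta$ and $\zeta'$ commute too.

The orders of $\zeta,\zeta',\xi_1,\ldots,\xi_r$ divide the corresponding multiplicities, which are pairwise coprime. Therefore $\zeta=\zeta'=1$ and $\xi_i^2=1$. Each $\xi_i$ has odd order, so $\xi_i=1$. Every $D_\alpha\neq\sigma$ is connected and contains one of the pieces just considered, for some $j$. So all the meridians of the $D_\alpha$ are trivial.

It follows that $\Pi$ is a quotient of the fundamental group of the complement of the contracted spheres. The torus $A_j$ meets them at a single point, which is on $E_j$. Hence the meridian of $E_j$ is a commutator with a circle parallel to $w$, and it is trivial. Finally, the link of $P_\infty$ is a lens space, whose fundamental group is generated by the meridian of $L_{8n-2}$. This meridian bounds a disc in $L_{8n-1}$. Thus $\Pi=1$.
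\end{proof}

\section{Non-existence of a K-contact structure on a rational homology sphere}\label{sec:non}

Koll\'ar's Sasakian obstruction \cite{Ko} rests on two facts. There are few singular points, by the Bogomolov-Miyaoka-Yau inequality, and the genera of the curves that avoid them are values of a quadratic polynomial. We keep the second fact and replace the first by a divisibility argument.

\begin{proof}[Proof of Theorem \ref{thm:non}]
The manifold has $k=0$, $t(M)=1$ and $i(M)=0$, so it satisfies G-K. Suppose that it is K-contact. By Theorem \ref{thm:seifert}, it is a Seifert bundle over a symplectic orbifold $\cX$ with $b_2(X)=1$, and $H_1^{\orb}(\cX,\ZZ)=0$.

Let $X^0$ be the complement of small conical neighbourhoods of the singular points. Then $H_1(X^0,\ZZ)=0$ and $H_1(X,\ZZ)=0$. So $H^2(X^0,\ZZ)\cong H_2(X,\ZZ)$ and $H_2(X^0,\ZZ)\cong H^2(X,\ZZ)$ are both infinite cyclic. The exact sequence
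$$
 H_2(X^0,\ZZ)\to\bigoplus_\alpha\ZZ/m_\alpha\to H_1^{\orb}(\cX,\ZZ)=0
$$
shows that the $m_\alpha$ are pairwise coprime. By Theorem \ref{thm:seifert}(2), there is then an isotropy surface $D_g$ of genus $g$ for each $g=1,\ldots,20$.

Let $s$ be the number of singular points, and let $n_x\geq2$ be the order of the fundamental group of the link of $x$. The restriction
$$
 H^2(X^0,\ZZ)\to H^2(\partial X^0,\ZZ)=\bigoplus_x\ZZ/n_x
$$
is onto, because $H^3(X^0,\partial X^0)\cong H_1(X^0)=0$. So the $n_x$ are pairwise coprime, and
$$
 N=\prod_x n_x\geq(s+1)!\,.
$$
Let $h$ be the generator of $H^2(X^0,\ZZ)$ with positive area. The image of $H^2(X^0,\partial X^0)$ is generated by $Nh$, so Poincar\'e duality gives $h^2=1/N$.

Write $[D_g]=a_gh$, with $a_g$ a positive integer, and write the canonical class of $X$ as $\kappa h$, with $\kappa\in\ZZ$. The orbifold adjunction formula reads
\begin{equation}\label{eqn:adj}
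 \frac{a_g(a_g+\kappa)}{N}=2g-2+\sum_{x\in D_g}\Big(1-\frac1{n_x}\Big).
\end{equation}
In particular $a_g+\kappa\geq0$.

An isotropy surface through $x$ is the image of a coordinate axis. So there are at most two of them, and each cuts the link in a generator of its first homology. Hence $n_x$ divides $a_g$ if and only if $x\notin D_g$. By (\ref{eqn:adj}), $a_g$ therefore determines $g$, and the twenty numbers $a_g$ are distinct.

\medskip
\noindent\textbf{Case 1: $s\leq5$.} At least ten of the $D_g$ contain no singular point. For them $a_g=b_gN$, with distinct positive integers $b_g$, and (\ref{eqn:adj}) becomes
$$
 b_g(b_gN+\kappa)=2g-2\leq38 .
$$
The smallest of these $b_g$ has $b_gN+\kappa\geq 0$. So the largest has $b_g\geq10$ and $b_gN+\kappa\geq9$, which is a contradiction.

\medskip
\noindent\textbf{Case 2: $s\geq6$.} Put $N_g=\prod_{x\in D_g}n_x$. Then $\prod_gN_g\leq N^2$, so the two smallest of these numbers, say $N_g$ and $N_{g'}$, are at most $N^{2/19}$. Name them so that $a_g>a_{g'}$. We have $a_g\geq N/N_g$. Moreover $a_g-a_{g'}$ is divisible by every $n_x$ with $x\notin D_g\cup D_{g'}$, so
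$$
 a_g+\kappa\geq a_g-a_{g'}\geq\frac{N}{N_gN_{g'}}\,.
$$
Now (\ref{eqn:adj}) gives
$$
 38+s\geq\frac{N}{N_g^2N_{g'}}\geq N^{13/19}\geq\sqrt{(s+1)!}\,.
$$
This is false for every $s\geq6$.
\end{proof}

\section{The Chern class and the second Stiefel-Whitney class}\label{sec:w2}

We return to the orbifold of Section \ref{sec:configuration}. By Theorem \ref{thm:pi1},
$$
 \Lambda=H^2_{\orb}(\cX,\ZZ)=\operatorname{Hom}(H_2^{\orb}(\cX,\ZZ),\ZZ)
$$
is free of rank $k+1$. Let $N$ now denote the least common multiple of the orders of the local groups. It is even.

\begin{lemma}\label{lem:primitive}
If $\lambda_0\in\Lambda$ is faithful, then $\lambda_0+N\Lambda$ contains a primitive faithful class that is represented by a symplectic form.
\end{lemma}

\begin{proof}
All the classes in $\lambda_0+N\Lambda$ induce the same characters on the local groups, so they are faithful. None is divisible by a prime factor of $N$, since it is faithful on a group of order divisible by that prime.

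Take a basis of $\Lambda$ in which $[\omega]=(v_0,\ldots,v_k)$ has $v_0>0$. Write $\lambda_0=(a_0,\ldots,a_k)$, and put $d=\gcd(a_0,N)$. By Dirichlet's theorem, there are arbitrarily large primes $q$ with $dq\equiv a_0\pmod N$. Choose $\lambda\equiv\lambda_0\pmod N$ with coordinate number $0$ equal to $dq$, with coordinate number $i$ within $2N$ of $dq\,v_i/v_0$, and with coordinate number $1$ not divisible by $q$. A prime dividing $\lambda$ would divide $d$, hence $N$. So $\lambda$ is primitive.

As $q\to\infty$, the ray of $\lambda$ tends to that of $[\omega]$. Being symplectic is an open condition, so $\lambda$ contains a symplectic form for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w2}]
Let $c\in\Lambda$ be the first Chern class of the orbifold tangent bundle. A local symmetry $(a,b)\in S^1\x S^1$ acts on its line bundle by $ab$. This character is faithful along the $D_\alpha$ and at their crossings. At $P_j$ it is faithful on the odd part of (\ref{eqn:local}). On the part $\ZZ/2m'$ it is $b\mapsto b^{1+m'}$, which is faithful because $m'$ is even. This is the reason for having a surface of even multiplicity through every $P_j$. In particular $c\notin2\Lambda$.

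At $P_\infty$ the character of $c$ is trivial. To correct this, take the line bundle on $\tilde Z$ dual to $L_{8n-1}$. It restricts to a generator of $H^2$ of the link of $P_\infty$, and it is trivial near the other contracted spheres. So it defines a class $\delta\in\Lambda$ whose character is faithful at $P_\infty$ and trivial elsewhere. As $8n-1$ is odd, the class
$$
 \lambda_0=c+2\delta
$$
is faithful.

The line bundle dual to $e_1$ has trivial characters, so $\lambda_0'=\lambda_0+e_1$ is faithful too. By property (d), the homology class $e_1-e_2$ has zero intersection with each of the connected surfaces $D_\alpha$. It is therefore represented by a closed surface in $Y$. The class $e_1$ takes the value $-1$ on this surface, so $e_1\notin2\Lambda$.

Apply Lemma \ref{lem:primitive} to $\lambda_0$ and $\lambda_0'$. We obtain primitive classes with
$$
 \lambda\equiv c,\qquad \lambda'\equiv c+e_1\pmod{2\Lambda}.
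$$
Let $\mu$ be either of them. As $\pi_1^{\orb}(\cX)=1$, the homotopy sequence of the circle bundle gives
$$
 \pi_1(M_\mu)=\ZZ/\mu\big(H_2^{\orb}(\cX,\ZZ)\big)=1 .
$$

The tangent bundle of $M_\mu$ is the sum of a trivial line and the pull-back of $T\cX$. So $w_2(M_\mu)$ is the pull-back of $c$ modulo $2$. By the Gysin sequence, the kernel of the pull-back on $H^2_{\orb}(\cX,\ZZ/2)$ is generated by $\mu$. Also $\Lambda/2\Lambda$ injects into this group, and $c\notin2\Lambda$. Hence $M_\mu$ is spin exactly when $\mu\equiv c\pmod{2\Lambda}$. This holds for $\lambda$ and fails for $\lambda'$.
\end{proof}

\begin{remark}
We do not claim that the constant in Theorem \ref{thm:main} is optimal. Before the additional blow-ups, the rational homology of $X$ has one class for each $j\in J$ and eight more: the fibre, the section, $E_2$, $R_2$, $e_1$, $e_2$, $L_{8n-1}$, and the sphere over the first gap. When $t(M)$ is odd, $J$ has exactly $t(M)$ elements, and the proof only needs $b_2(M)\geq t(M)+7$.
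\end{remark}

\end{document}
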